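\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\Mbar{\overline{\M}}
\def\CH{\mathsf{CH}}
\def\R{\mathsf{R}}
\def\QQ{\mathbb{Q}}
\def\tk{\widetilde{\kappa}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{faberconj}{Gorenstein Conjecture}

\title{A detector for the tautological ring of $\M_g$ in every odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pixton's proof that the tautological ring of $\M_{25}$ is not Gorenstein consists of a computer search for a class vanishing on the boundary, followed by a rank computation. We replace the search by a computer-free construction valid in every odd genus, answering a divisibility question of Pixton. We do not carry out the rank computation for our class, so we recover his theorem only conditionally.
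\end{abstract}

\section{Introduction}

For $g\ge 2$, write $\R^*(\M_g)$ for the {\it tautological ring} of the moduli space of smooth genus $g$ curves. This is the subring of the rational Chow ring generated by Mumford's kappa classes \cite{Mumford}. Faber predicted that it satisfies Poincar\'e duality.

\begin{faberconj}[\cite{Faber}]
The ring $\R^*(\M_g)$ vanishes above degree $g-2$, it is one-dimensional in degree $g-2$, and multiplication identifies $\R^{g-2-d}(\M_g)$ with the dual of $\R^d(\M_g)$ for every $d$.
\end{faberconj}

Faber checked this for $g\le 23$, and Pixton \cite{Pixton} recently disproved it for $g=25$. Call a class $Q\in\CH^{3g-3-d}(\Mbar_g)$ a {\it detector} if its pullback along every boundary gluing map is zero. Integration against $Q$ then defines a functional on $\R^d(\M_g)$. Pixton's proof has two steps, both done by computer:
\begin{enumerate}[(a)]
\item Find detectors divisible by $\lambda_g\lambda_{g-2}$, for $g=25$ and $d=12$. He computes the $3$-spin relations on $\M_{h,1}$ for all $h\le 24$ and then solves $8738$ linear equations in $8805$ unknowns.
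\item Check that one of the resulting functionals is not given by multiplication by an element of $\R^{11}(\M_{25})$.
\end{enumerate}

We do step (a) by hand, for all odd genera at once. The main ingredient is the following statement, which Pixton posed in \cite[Question 4.2(a)]{Pixton}.

\begin{theorem}\label{thm:div}
For $1\le i\le m$ there is a polynomial $C_{m,i}$ of degree $m-i$ in $\psi$ and the kappa classes such that
\[
\kappa_m=\psi^i\,C_{m,i}\quad\text{in }\R^m(\M_{2m+1-i,1}).
\]
\end{theorem}

The proof computes $C_{m,i}$ by inverting matrices of binomial coefficients of size at most $i$. Let $j_i:\Mbar_{g-i,1}\times\Mbar_{i,1}\to\Mbar_g$ be the gluing map.

\begin{theorem}\label{thm:det}
Let $m\ge1$ and $g=2m+1$. Then
\[
Q_g=\lambda_g\lambda_{g-2}\left(\kappa_m+\sum_{i=1}^m\sum_{k=0}^{i-1}(-1)^k\,(j_i)_*\bigl(\psi^{i-1-k}C_{m,i}\boxtimes\psi^k\bigr)\right)
\]
is a detector for $\R^m(\M_g)$.
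\end{theorem}

For $g=25$, form the $57\times77$ matrix $T$ of intersection numbers on $\Mbar_{25}$ defined as follows. Its columns correspond to the kappa monomials of degree $12$. Its rows correspond to $Q_{25}$ and to the $56$ classes $\lambda_{25}\lambda_{24}K$, with $K$ a kappa monomial of degree $11$.

\begin{corollary}\label{cor:25}
If $T$ has rank $44$, then the Gorenstein conjecture fails in genus $25$.
\end{corollary}

{\bf This falls short of a complete new proof of Pixton's theorem.} The hypothesis of Corollary~\ref{cor:25} is step (b) for the single class $Q_{25}$, and we have neither proved it nor checked it by machine. Theorems~\ref{thm:div} and~\ref{thm:det} are unconditional and use no result of \cite{Pixton}.

Three ideas are taken from \cite{Pixton}: the factor $\lambda_g\lambda_{g-2}$ (credited there to GPT-6 Astra), the choice of $\kappa_m$, and the reduction of Theorem~\ref{thm:det} to Theorem~\ref{thm:div}. Our contribution is the proof of Theorem~\ref{thm:div}. It uses a small family of relations from the universal Jacobian, chosen so that $\kappa_m$ appears in their generating function before any other kappa monomial of degree $m$.

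Section~\ref{sec:background} states the results we quote and describes related methods. Section~\ref{sec:construction} contains the proofs, and Section~\ref{sec:questions} records what is left open.

\subsection*{AI usage}
This note was written by an AI system. No code was run in preparing it.

\section{Background}\label{sec:background}

Let $\pi:\mathcal{C}\to\M_{h,1}$ be the universal curve, with relative canonical class $K$, and put $\tk_k=\pi_*K^{k+1}$. Thus $\tk_{-1}=0$ and $\tk_0=2h-2$. We use the Arbarello--Cornalba classes $\kappa_k=\tk_k+\psi^k$, so $\kappa_0=2h-1$. Together with $\psi$ they generate $\R^*(\M_{h,1})$. Their usual extensions to stable curves satisfy $j_i^*\kappa_k=\kappa_k\boxtimes1+1\boxtimes\kappa_k$.

\subsection{Vanishing results}
We need the following standard facts.
\begin{enumerate}[(V1)]
\item On $\Mbar_h$ and $\Mbar_{h,1}$ we have $\lambda_h^2=0$. The class $\lambda_h$ pulls back to zero along the non-separating gluing map, and $\lambda_h\lambda_{h-1}$ pulls back to zero along every gluing map \cite{Mumford,Faber}.
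\item $\R^d(\M_{h,1})=0$ for $d\ge h$. This is Looijenga's theorem \cite{Looijenga} for $h\ge2$, and it is clear for $h=1$.
\end{enumerate}

\subsection{Theta relations}
Let $h\ge2$, and let $\pi_n:\mathcal{C}^n\to\M_{h,1}$ be the $n$-th fiber power, parametrizing $(C,p;p_1,\dots,p_n)$. Write $K_i$ for the canonical class at $p_i$, and write $\Delta_{ij}$ and $P_i$ for the divisors $p_i=p_j$ and $p_i=p$. For integers $x_1,\dots,x_n$ with sum $|x|$, the divisor $\sum x_i(p_i-p)$ defines a map to the universal Jacobian. The symmetric theta divisor, trivialized along the zero section, pulls back to
\[
\Theta(x)=\frac12\sum_i x_i^2K_i-\sum_{i<j}x_ix_j\Delta_{ij}+|x|\sum_i x_iP_i+\frac12|x|^2\psi
\]
by \cite{Hain,GZ}. The $(h+1)$-st power of the theta divisor vanishes by \cite{DM}; see also \cite{CGJZ}. Hence
\begin{equation}\label{eq:theta}
\Theta(x)^{h+1}=0\quad\text{in }\CH^*(\mathcal{C}^n)[x_1,\dots,x_n].
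\end{equation}

The universal Jacobian has been used as a source of tautological relations by Randal-Williams \cite{RW}, Yin \cite{Yin}, and Clader, Grushevsky, Janda, and Zakharov \cite{CGJZ}, among others. Summing pushforwards from $\mathcal{C}^n$ into an exponential of kappa classes and then changing variables is a technique of Ionel \cite{Ionel} and of Pandharipande and Pixton \cite{PP}. We combine these two methods.

\section{Constructing a detector}\label{sec:construction}

Write $(\frac12)_n=\frac12\cdot\frac32\cdots\frac{2n-1}2$. For integers $N\ge-1$ put
\begin{equation}\label{eq:I}
I_N(\tau)=\sum_{j,k\ge0}\frac{(-\alpha)^j}{j!}\binom{N+j+k}{2k}\left(\tfrac12\right)_{j+k}\tau^k\ \in\ \QQ[[\alpha,\tau]].
\end{equation}
Fix $h\ge2$, and define $\ell_k\in\QQ[[\alpha]]$ and $X$ by
\[
\log I_{-1}(\tau)=\sum_{k\ge0}\ell_k\tau^k,\qquad X=\exp\Bigl(-\sum_{k\ge0}\ell_k\kappa_k\Bigr).
\]
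Each $I_N$ has constant term $1$, so there are unique classes $\omega_{d,a}\in\R^d(\M_{h,1})$ with
\begin{equation}\label{eq:expansion}
X=\sum_{d,a\ge0}\omega_{d,a}\,\alpha^a\,I_{d+3a-1}(-\psi).
\end{equation}
Solving recursively expresses them as polynomials in $\psi$ and the kappa classes. The relations we use are the following.

\begin{proposition}\label{prop:rel}
If $d+a>h$, then $\omega_{d,a}=0$.
\end{proposition}

For example, for $h=2$ one finds $\omega_{1,2}=\frac{15}{16}(\psi-\kappa_1)$. For $h=3$ one finds
\[
\omega_{2,2}=\tfrac{315}{32}\,\psi(5\psi-\kappa_1),\qquad
\omega_{2,3}=\tfrac{315}{64}(\kappa_2-\psi^2)-\tfrac32\,\omega_{2,2}.
\]
These recover the known relations $\tk_1=0$ in genus $2$, and $\tk_1\psi=4\psi^2$ and $\tk_2=0$ in genus $3$.

\subsection{Proof of the relations}
All integrals in this subsection are formal Gaussian integrals: one expands everything except the Gaussian factor and integrates term by term. We use their standard invariance under changes of variable.

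\begin{lemma}\label{lem:integral}
The series \eqref{eq:I} is the expansion at $\alpha=0$ of
\begin{equation}\label{eq:integral}
\frac1{\sqrt{\pi\tau}}\int(1+\xi)^{N-\frac12}\exp\left(-\frac1\tau\Bigl(\frac{\xi^2}{1+\xi}+\alpha\xi^2\Bigr)\right)d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Put $1+\xi=y^2$ and $z=y-y^{-1}$. Then \eqref{eq:integral} becomes
\[
\sum_{j\ge0}\frac{(-\alpha)^j}{j!\,\tau^j}\cdot\frac1{\sqrt{\pi\tau}}\int z^{2j}e^{-z^2/\tau}\,\frac{2y^{2(N+j)+1}}{y+y^{-1}}\,dz .
\]
Negating $z$ inverts $y$, so the even part of the last fraction is $E_{N+j}$, where
\[
E_n=\frac{y^{2n+1}+y^{-2n-1}}{y+y^{-1}}=\sum_{k\ge0}\binom{n+k}{2k}z^{2k}.
\]
The second equality holds because both expressions satisfy $E_{-1}=E_0=1$ and $E_{n+1}-2E_n+E_{n-1}=z^2E_n$. The normalized Gaussian moment of $z^{2n}$ is $(\frac12)_n\tau^n$, which gives \eqref{eq:I}.
\end{proof}

We use \eqref{eq:integral} to define $I_N$ for arbitrary $N$. The phase is $(1+\alpha)\xi^2-\xi^3/(1+\xi)$. Hence the coefficient of $\tau^k$ in $I_N$ is $(1+\alpha)^{-k-1/2}$ times a polynomial in $N$ and $(1+\alpha)^{-1}$.

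\begin{proof}[Proof of Proposition~\ref{prop:rel}]
Consider the following power series in two variables $t$ and $c$:
\[
\Omega=\sum_{n\ge0}\frac1{n!}\,(\pi_n)_*\left[e^{\Theta(\partial_{u_1},\dots,\partial_{u_n})}\prod_{i=1}^n\Bigl(\frac t{u_i}+cK_i\log u_i\Bigr)\right]_{u_1=\dots=u_n=u}.
\]

{\it Step 1: a degree bound.}
A term involving $\Theta^s$ and $e$ of the factors $t/u_i$ has degree $d=s-e$ after pushforward, and it contains $2s$ derivatives. Each factor $cK_i\log u_i$ that is not differentiated contributes $(2h-2)c\log u$, and these contributions exponentiate. At most $2s$ factors are differentiated. Therefore
\begin{equation}\label{eq:Omega}
\Omega=\sum_{d,e\ge0}\Omega_{d,e}\,t^e\,u^{(2h-2)c-2d-3e},
\end{equation}
where $\Omega_{d,e}$ has degree $d$ and is polynomial in $c$. By \eqref{eq:theta},
\begin{equation}\label{eq:bound}
\Omega_{d,e}=0\quad\text{in }\R^d(\M_{h,1})[c]\quad\text{if }d+e>h.
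\end{equation}

{\it Step 2: computing the pushforwards.}
A monomial in the $K_i$, $\Delta_{ij}$ and $P_i$ determines a multigraph on $\{0,\dots,n\}$, with an edge $ij$ for each factor $\Delta_{ij}$ and an edge $0i$ for each factor $P_i$. Its pushforward is a product over connected components. Suppose a component has $v$ nonzero vertices and $\epsilon$ edges, and carries $\delta$ factors in all. By the self-intersection formula it contributes
\[
(-1)^{\epsilon-v}\psi^{\delta-v}\ \text{ if it contains }0,\qquad
(-1)^{\epsilon-v+1}\tk_{\delta-v}\ \text{ otherwise.}
\]
Until the last paragraph of the proof we use this rule as the definition of $(\pi_n)_*$, and treat $\psi$ and the $\tk_k$ as indeterminates. In particular we may invert $\psi$ and put $\kappa_{-1}=\tk_{-1}+\psi^{-1}$.

Substitute $\psi=\tau_0$ and $\tk_k=-(\tau_0^k+\dots+\tau_L^k)$ for $k\ge-1$. The rule becomes a sum over colorings $\gamma:\{1,\dots,n\}\to\{0,\dots,L\}$. A coloring contributes $\prod_i(-\tau_{\gamma(i)})^{-1}$ times the value of the monomial at
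\[
K_i=\tau_{\gamma(i)},\qquad \Delta_{ij}=-\tau_{\gamma(i)}\,\delta_{\gamma(i),\gamma(j)},\qquad P_i=-\tau_0\,\delta_{\gamma(i),0}.
\]
Let $s_l$ be the sum of the $x_i$ of color $l$. At these values
\[
\Theta(x)=\frac12\sum_{l=1}^L\tau_ls_l^2+\frac12\tau_0(s_1+\dots+s_L)^2 .
\]
Put $H_\tau=\exp(\frac\tau2\partial_u^2)$ and $G_\tau=u^{-c}e^{-t/(u\tau)}$. Summing over the number of points of each color gives
\[
\Omega=G_{\tau_0}\,H_{\tau_0}\Bigl(\prod_{l=1}^LH_{\tau_l}G_{\tau_l}\Bigr).
\]
By \eqref{eq:laplace} below, we can write $\log(H_\tau G_\tau)=\sum_{k\ge-1}z_k\tau^k$. Since $\kappa_k=-(\tau_1^k+\dots+\tau_L^k)$ under our substitution, we obtain
\begin{equation}\label{eq:heat}
H_{-\psi}\bigl(G_\psi^{-1}\,\Omega\bigr)=\exp\Bigl(-\sum_{k\ge-1}z_k\kappa_k\Bigr).
\end{equation}
For large $L$, any fixed finite set of the substituted values of $\psi$ and $\tk_k$ ($k\ne0$) is algebraically independent. Also $\tk_0=-L-1$ takes infinitely many values. So \eqref{eq:heat} holds identically, in each degree and each order in $t$ and $c$. We now specialize to $\tk_{-1}=0$ and $\tk_0=2h-2$, that is, to $\kappa_{-1}=\psi^{-1}$ and $\kappa_0=2h-1$.

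{\it Step 3: changing variables.}
Let $U=u+O(t)$ be the solution of $U-t/U^2=u$, and put
\[
S=\frac{(U-u)^2}2+\frac tU,\qquad \alpha=\frac{U^3}{2t}.
\]
For $v=U(1+\xi)$ we have
\[
\frac{(v-u)^2}2+\frac tv=S+\frac tU\Bigl(\frac{\xi^2}{1+\xi}+\alpha\xi^2\Bigr).
\]
The operator $H_\tau$ is integration against $(2\pi\tau)^{-1/2}e^{-(v-u)^2/(2\tau)}\,dv$. Hence, for any exponent $b$,
\begin{equation}\label{eq:laplace}
H_\tau\bigl(u^be^{-t/(u\tau)}\bigr)=e^{-S/\tau}\,U^b\,\alpha^{1/2}\,I_{b+\frac12}(\tau U/t).
\end{equation}
Here $\alpha^{1/2}(1+\alpha)^{-1/2}$ means $(1+2t/U^3)^{-1/2}$, and both sides are power series in $t$.

Insert \eqref{eq:Omega} into \eqref{eq:heat} and apply \eqref{eq:laplace} to both sides. The common factor $e^{S/\psi}U^{(2h-1)c}$ cancels. The remaining coefficients are polynomial in $c$ and $\psi$, so we may set $c=\frac32$ and pass to $\R^*(\M_{h,1})$. This gives
\[
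\alpha^{1/2}\sum_{d,e}\Omega_{d,e}\,t^eU^{-2d-3e}\,I_{3h-1-2d-3e}(-\psi U/t)
=\alpha^{\frac12-h}\exp\Bigl(-\sum_{k\ge0}\ell_k\,(U/t)^k\kappa_k\Bigr).
\]
Multiply the part of degree $D$ by $\alpha^{h-1/2}(t/U)^D$, and use $t/U^3=1/(2\alpha)$. With $a=h-d-e$, the bound \eqref{eq:bound} leaves
\[
\sum_{\substack{d,a\ge0\\ d+a\le h}}2^{a-h}\,\Omega_{d,h-d-a}\,\alpha^a\,I_{d+3a-1}(-\psi)=X .
\]
This sum is finite. After multiplication by $(1+\alpha)^{1/2}$, both sides are therefore rational functions of $\alpha$ in each degree. We have shown that their expansions at $\alpha=\infty$ agree, so their expansions at $\alpha=0$ agree too. The proposition follows from the uniqueness of \eqref{eq:expansion}.
\end{proof}

\subsection{Dividing by $\psi$}
Let $X_{D,a}$ be the coefficient of $\alpha^a$ in the degree $D$ part of $X$. The next lemma is the reason for the choice $c=\frac32$.

\begin{lemma}\label{lem:order}
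Let $D\ge1$. Then $X_{D,a}=0$ for $a\le D$, and $X_{D,D+1}$ is a nonzero rational multiple of $\kappa_D$.
\end{lemma}

\begin{proof}
For $k\ge1$, the binomial coefficient $\binom{j+k-1}{2k}$ is $0$ when $0\le j\le k$ and is $1$ when $j=k+1$. So the coefficient of $\tau^k$ in $I_{-1}$ has order exactly $k+1$ in $\alpha$. A product of two or more such coefficients, with indices summing to $D$, has order at least $D+2$. Hence $\ell_D$ has order exactly $D+1$. For the same reason, the degree $D$ part of $X$ is $-\ell_D\kappa_D+O(\alpha^{D+2})$.
\end{proof}

We also need a determinant of a standard type (compare \cite{Krattenthaler}).

\begin{lemma}\label{lem:det}
For integers $n\ge k\ge0$ and $r\ge1$, the matrix $\left(\binom{n+j}{k+l-j}\right)_{0\le j,l<r}$ is invertible.
\end{lemma}

\begin{proof}
We have
\[
\binom{n+j}{k+l-j}=\frac{(n+j)!\;p_l(j)}{(k+r-1-j)!\,(n-k+2j)!},\qquad
p_l(x)=\prod_{s=0}^{l-1}(n-k+2x-s)\prod_{s=l+1}^{r-1}(k+s-x).
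\]
The $p_l$ have degree $r-1$, so it suffices to show that they are linearly independent. Put $x_l=(l+k-n)/2$. Then $p_{l'}(x_l)=0$ for $l'>l$. On the other hand $p_l(x_l)\ne0$, because the first product equals $l!$ and every factor of the second is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Put $h=2m+1-i$ and $d_0=h-m=m+1-i\ge1$. Write $\equiv$ for congruence modulo $\psi^i\,\R^{m-i}(\M_{h,1})$, and set
\[
w_{d,a}=(-\psi/4)^{m-d}\,\omega_{d,a}\qquad(0\le d\le m,\ a\ge0).
\]
By \eqref{eq:expansion} and Lemma~\ref{lem:order}, $\kappa_m$ is a rational linear combination of the $w_{d,a}$. We show by induction on $a$ that every $w_{d,a}\equiv0$.

If $d<d_0$, then $w_{d,a}\equiv0$ because $m-d\ge i$. If $d>h-a$, then $w_{d,a}=0$ by Proposition~\ref{prop:rel}. These two cases cover every $d$ when $a>m$. So let $a\le m$, and put
\[
D_0=\max(a,d_0),\qquad r=m+1-D_0 .
\]
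The indices that remain are the $r$ values $d_0\le d\le d_0+r-1$.

Lemma~\ref{lem:order} supplies $r$ equations, namely $X_{D,a}=0$ for $D_0\le D\le m$. Expand each one using \eqref{eq:expansion} and multiply it by $(-\psi/4)^{m-D}$. The terms coming from $\omega_{d,a'}$ with $a'<a$ are $\equiv0$ by induction. For $N\ge0$, the coefficient of $\alpha^0\tau^k$ in $I_N$ is $4^{-k}\frac{(N+k)!}{N!}\binom Nk$. After dividing by $(D+3a-1)!$ we are left with
\[
\sum_{d=d_0}^{d_0+r-1}\binom{d+3a-1}{D-d}\,\frac{w_{d,a}}{(d+3a-1)!}\equiv0\qquad(D_0\le D\le m).
\]
The matrix of this system is the one in Lemma~\ref{lem:det}, with $n=d_0+3a-1$ and $k=D_0-d_0$. Since $0\le k\le a\le n$, it is invertible. This completes the induction.
\end{proof}

\subsection{Boundary vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The factor $\lambda_g$ kills the pullback along the non-separating gluing map. Fix $1\le i\le m$. The Hodge bundle splits along $j_i$, so (V1) gives
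\[
j_i^*(\lambda_g\lambda_{g-2})=\lambda_{g-i}\lambda_{g-i-1}\boxtimes\lambda_i\lambda_{i-1}.
\]
By (V1) and excision, this class annihilates every class that vanishes on $\M_{g-i,1}\times\M_{i,1}$. It therefore suffices to restrict the expression in parentheses in $Q_g$ to this open set.

The open set misses the images of the other $j_{i'}$, and its normal bundle has first Chern class $-\psi\boxtimes1-1\boxtimes\psi$. The sum over $k$ telescopes, so the restriction is
\[
(\kappa_m-\psi^iC_{m,i})\boxtimes1+1\boxtimes\kappa_m+C_{m,i}\boxtimes(-\psi)^i .
\]
The first term vanishes by Theorem~\ref{thm:div}. The other two vanish by (V2), since $m\ge i$.
\end{proof}

\subsection{The remaining computation}

\begin{proof}[Proof of Corollary~\ref{cor:25}]
By Theorem~\ref{thm:det}, (V1) and excision, every row of $T$ defines a functional on $\R^{12}(\M_{25})$. The $56$ rows other than $Q_{25}$ form the matrix of the pairing of $\R^{11}(\M_{25})$ with $\R^{12}(\M_{25})$. This matrix has rank $56-13=43$ by the table in \cite[Section 2]{Liu-Xu}. If the pairing were perfect, then $\R^{12}(\M_{25})$ would have dimension $43$, and $T$ could not have rank $44$.
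\end{proof}

The row of $T$ given by $Q_{25}$ can be computed without any $3$-spin relations. Its boundary terms are products of $\lambda_h\lambda_{h-1}$ integrals. Its other term is a $\lambda_g\lambda_{g-2}$ integral, and two ways of evaluating these are described in \cite[Section 3]{Pixton}.

\section{Further questions}\label{sec:questions}

The main question is the one that separates Corollary~\ref{cor:25} from Pixton's theorem.

\begin{question}
Does $T$ have rank $44$, and can this be proved without a computer?
\end{question}

If the boundary terms that complete $\kappa_m$ to a detector are unique, as asked in \cite[Question 4.2(b)]{Pixton}, then the first half is the case $m=12$ of \cite[Question 4.2(c)]{Pixton}. Pixton bases those questions on experiments that reach genus $25$, so we expect the rank to be $44$. Any proof must distinguish $m=12$ from smaller values, because $Q_{2m+1}$ exists for all $m$ while the Gorenstein conjecture holds in genus $2m+1$ for $m\le11$.

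A closed formula for the detector might help.

\begin{question}
Is there a non-recursive formula for the polynomials $C_{m,i}$?
\end{question}

\end{document}
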